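\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
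\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ql}{{\mathbb Q}_\ell}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Congruences on blow-ups of models]{Congruences for rational points on blow-ups of models over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a geometrically connected projective scheme over a local field with finite residue field $k$. Suppose that $H^i(X,\sO_X)=0$ for all $i\ge1$, or that $X$ is smooth and its $\ell$-adic cohomology has coniveau $\ge1$ in positive degrees. Then every model of $X$ can be blown up in its special fibre so that the number of $k'$-points is $1$ modulo $|k'|$ for all finite $k'/k$. Esnault and Xu obtained this under the coniveau hypothesis, on an alteration which need not be a model of $X$. We deduce it from a statement about arbitrary $X$: after a suitable blow-up, the cohomology of the special fibre agrees with the inertia invariants in the cohomology of $X$, up to Frobenius eigenvalues divisible by $|k|$.
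\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is a local field of any characteristic, $R$ is its ring of integers, $\pi$ is a uniformizer, and $k=\F_q$ is the residue field, of characteristic $p$. By a \emph{model} of a projective $K$-scheme $X$ we mean a flat projective $R$-scheme with generic fibre $X$. A coherent ideal on a model is \emph{vertical} if it contains a power of $\pi$. Its blow-up, called an \emph{admissible blow-up}, is again a model of $X$.

We write $H^i(\bar X)$ for geometric cohomology with coefficients in $\Ql$, $\ell\ne p$. We denote by $I$ the inertia group and by $F$ the geometric Frobenius of $k$. A space on which $F$ acts is \emph{divisible} if the eigenvalues of $F$ lie in $q\bar\Z$. If $X$ is smooth and $H^i(\bar X)$ has coniveau $\ge1$, that is, restricts to zero on a dense open subset of $X$, then $H^i(\bar X)^I$ is divisible \cite[Theorem~1.5 and Appendix]{E1}. Our main result is the following.

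\begin{thm}\label{thm1}
Let $X$ be a geometrically connected projective $K$-scheme, with arbitrary singularities. Assume one of the following:
\begin{itemize}
\item[(a)] $H^i(\bar X)^I$ is divisible for all $i\ge1$;
\item[(b)] $H^i(X,\sO_X)=0$ for all $i\ge1$.
\end{itemize}
Then every model $\sX$ of $X$ has an admissible blow-up $\sY\to\sX$, normal if $X$ is, such that
\[
|\sY(k')|\equiv1 \bmod |k'|\quad\text{for every finite extension }k'\supset k.
\]
In particular $\sX(k)\neq\emptyset$.
\end{thm}

For regular models the congruence is due to Esnault \cite{E1} under the coniveau hypothesis, and to Berthelot, Esnault and R\"ulling \cite{BER} under (b) when $K$ has characteristic $0$. Arbitrary models of a smooth $X$ of coniveau $\ge1$ were treated by Esnault \cite{E2} in characteristic $0$, and by Esnault and Xu \cite[Theorem~1.1]{EX} in general. There the congruence holds on the quotient of a de Jong alteration of $\sX$, whose generic fibre is in general not $X$.

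Theorem~\ref{thm1} strengthens \cite[Theorem~1.1]{EX} in three ways. The generic fibre is left unchanged, coniveau may be replaced by (b) in both characteristics, and $X$ may be singular. The blow-up cannot be omitted, even for normal models of $\P^2$ \cite[Theorem~1.2]{EX}.

The model $\sY$ comes from a theorem which makes no assumption on $X$.

\begin{thm}\label{thm2}
Let $X$ be a projective $K$-scheme. Every model of $X$ has an admissible blow-up $\sY$, normal if $X$ is, with the following property. Let $j:X\to\sY$ be the inclusion and $B$ the special fibre. Then $j_*\Ql=\Ql$, and for every closed point $y\in B$ and every $i\ge1$, the eigenvalues of the Frobenius of $y$ on $R^ij_*\Ql$ lie in $|\kappa(y)|\cdot\bar\Z$.

Consequently, the specialization maps $H^i(\bar B)\to H^i(\bar X)^I$ have divisible kernel and cokernel, and for all $n\ge1$
\begin{equation}\label{count}
|\sY(\F_{q^n})|\equiv\sum_i(-1)^i\Tr\big(F^n\mid H^i(\bar X)^I\big)\bmod q^n\bar\Z.
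\end{equation}
\end{thm}

It follows that (a) is necessary and sufficient for the cohomological form of the congruence (Remark~\ref{converse}). Regular models have the property of Theorem~\ref{thm2} by purity, which is the mechanism of \cite{E1}. We do not use resolution of singularities in positive or mixed characteristic, on which there are recent announcements (see \cite{JS}). A singular $X$ has in any case no regular model.

The proof of Theorem~\ref{thm2} starts, as in \cite{E2,EX}, from a Galois alteration. This has the right local cohomology, but it modifies $X$ over a closed subset $\Sigma$. We keep it only outside a small tubular neighbourhood of $\Sigma$. We fill in the neighbourhood with a model of $\Sigma$ given by induction on the dimension. The collar between the two pieces is governed by Kummer covers of the exceptional divisor, to which the induction applies as well.

Our study of the collar is in the spirit of Huber's results on tubular neighbourhoods \cite{Hu} and of Verdier's specialization \cite{Ve}. To pass from Theorem~\ref{thm2} to case (b) of Theorem~\ref{thm1}, we use Ochiai's comparison of traces \cite{Oc} in characteristic $0$. In characteristic $p$ we use \cite{BBE} and the minimal slope theorem of Tsuzuki and D'Addezio.

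\section{Divisible complexes}

This section fixes the language of the proofs. Schemes are quasi-projective over $R$, apart from localizations and geometric base changes. If an $R$-scheme is denoted by a script letter, the roman letter denotes its generic fibre.

Let $T$ be a scheme over $k$ or over $K$. For a closed point $x\in T$, let $q_x$ be the cardinality of the finite field $\kappa(x)$, respectively of the residue field of the local field $\kappa(x)$. A complex $\sF\in D^b_c(T,\Ql)$ is \emph{integral} if at every closed point $x$ the eigenvalues of a geometric Frobenius on its cohomology sheaves lie in $\bar\Z$. It is \emph{divisible} if they lie in $q_x\bar\Z$, that is, if $\sF(1)$ is integral. By Grothendieck's monodromy theorem, these conditions do not depend on the lift of Frobenius, and they can be checked after a finite extension of $\kappa(x)$.

Divisible complexes form a thick subcategory. We call a morphism an \emph{equivalence} if its cone is divisible, and we write $\sF\sim\sG$ if $\sF$ and $\sG$ are joined by a chain of equivalences. In that case $\sH^i\sF$ is divisible if and only if $\sH^i\sG$ is.

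We use the integrality theorems of Deligne, Deligne--Esnault and Zheng \cite{De}, \cite[Appendix]{E1}, \cite{Zh}. They state that integral complexes, hence also divisible ones, are preserved by $f^*$, $Rf_*$ and $Rf_!$ for morphisms $f$ of $k$-schemes or of $K$-schemes, and by nearby cycles.

For an $R$-morphism $v:V\to\sW$, with $V$ a $K$-scheme, and $\sF\in D^b_c(V,\Ql)$, we put
\[
\psi(\sW,\sF)=(Rv_*\sF)|_{\sW_k},\qquad \psi(\sW,V)=\psi(\sW,\Ql).
\]
This is the inertia cohomology of the nearby cycles of the direct image of $\sF$ on $W$. So $\psi$ preserves integrality and divisibility. If $v$ factors through a proper morphism $\rho:\sW'\to\sW$, proper base change gives
\begin{equation}\label{pbc}
\psi(\sW,\sF)=R\rho_*\psi(\sW',\sF).
\end{equation}
We say that $\sW$ is \emph{adapted to $V$} if $\sH^i\psi(\sW,V)$ is divisible for all $i\ge1$. It is adapted \emph{along} a subset if this holds at the closed points of $\sW_k$ in that subset. By \eqref{pbc},
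\begin{equation}\label{finite}
\text{if $\rho$ is finite, then $\sW'$ is adapted to $V$ if and only if $\sW$ is.}
\end{equation}

A pair $(\sZ,\sZ^\circ)$ is \emph{log regular} if $\sZ^\circ$ is the locus of triviality of a regular fs log structure $M$ on the \'etale site of $\sZ$. We always require $\sZ^\circ\subset Z$, and we allow $\sZ=Z$. Write $u:\sZ^\circ\to\sZ$ for the inclusion. We use the following facts from \cite{Kat,Ni}. The scheme $\sZ$ is normal and $M^{\rm gp}=u_*\sO^\times$. The closed strata, the log blow-ups and the Kummer covers of degree prime to $p$ are again log regular. Logarithmic purity \cite[\S7]{Il} gives
\[
R^iu_*\Ql\cong\textstyle\bigwedge^i(\bar M^{\rm gp}\otimes\Ql)(-i),\qquad \bar M=M/\sO^\times.
\]

\begin{claim}\label{purity}
Let $(\sZ,\sZ^\circ)$ be log regular, and let $u':U\to Z$ be an open subset containing $\sZ^\circ$. Then $\Ql\to Ru'_*\Ql$ on $Z$, and $\Ql\to\psi(\sZ,U)$ on $\sZ_k$, are equivalences.
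\end{claim}
\begin{proof}
Frobenius acts with finite order on the stalks of $\bar M^{\rm gp}$. So $\Ql\to Ru_*\Ql$ is an equivalence on $Z$ and on $\sZ_k$, which is the case $U=\sZ^\circ$. Restrict this morphism to $U$ and push it forward. We find that $Ru'_*\Ql\to Ru_*\Ql$ is an equivalence on $Z$ and on $\sZ_k$. The claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Here we grant Theorem~\ref{thm2}, whose proof is independent of this section, and we let $\sY$ be the model it provides. Under (a), the congruence follows at once from \eqref{count}. So we assume (b).

For an integral representation $H$ of the Galois group of $K$, let $\lambda_n(H)$ be the average of $\Tr(g\mid H)$ over the elements $g$ above $F^n$. It is additive in $H$. If $(\rho,N)$ is the associated Weil--Deligne representation, then $\lambda_n(H)$ is the trace of $F^n$ on $H^{\rho(I)}$. The kernel of $N$ on this space is $H^I$, and $N$ embeds the quotient in $H(-1)$. Hence $\lambda_n(H)\equiv\Tr(F^n\mid H^I)$ modulo $q^n\bar\Z$. By \eqref{count}, it is enough to show that
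\begin{equation}\label{goal}
\Lambda_n:=\sum_{i\ge1}(-1)^i\lambda_n\big(H^i(\bar X)\big)\in q^n\bar\Z.
\end{equation}

Suppose first that $K$ has characteristic $0$. The $p$-adic cohomology of a $K$-variety, with or without compact supports, is de Rham, and the comparison isomorphism respects Deligne's Hodge filtration \cite{Bei}. It is therefore potentially semistable \cite{Ber}. For a smooth projective variety and $g$ above $F^n$, the alternating trace of $g$ on $\ell$-adic cohomology is an integer. It equals the alternating trace of $g$ on the Weil--Deligne representations attached to $D_{\rm pst}$ of $p$-adic cohomology \cite[Theorems~B and~D]{Oc}. Both traces are additive for cohomology with compact supports. By Hironaka's theorem, the same statement thus holds for $X$.

So the algebraic integer $\Lambda_n$ is rational, and it can be computed on the modules $D^i=D_{\rm pst}(H^i(\bar X,\Q_p))$, $i\ge1$. Since $X$ is proper, $H^i(X,\sO_X)$ surjects onto the Hodge graded piece ${\rm gr}^0H^i_{\rm dR}(X)$ \cite{DJ}. Thus the Hodge slopes of $D^i$ are $\ge1$ for $i\ge1$. By weak admissibility, so are its Newton slopes. The eigenvalues of $F^n$ on the inertia invariants of $D^i$ are therefore $p$-adically divisible by $q^n$. This gives $\Lambda_n\in q^n\Z$.

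Suppose now that $K=k((\pi))$. We need two claims on lisse $\bar\Q_\ell$-sheaves on a smooth connected $k$-variety $S$.

\begin{claim}\label{nocancel}
Let $\sG_1,\dots,\sG_r$ be pairwise non-isomorphic irreducible integral lisse sheaves on $S$, and let $n_1,\dots,n_r$ be non-zero integers. Assume that for every closed point $x$, the reciprocal zeros and poles of $\prod_a\det(1-TF_x\mid\sG_a)^{n_a}$ lie in $q_x\bar\Z$. Then each $\sG_a$ is divisible.
\end{claim}
\begin{proof}
Suppose not. Then there are a closed point $x$ and an isomorphism $\bar\Q_\ell\cong\bar\Q_p$ for which some $\sG_a$ has a slope $<1$ at $x$. There is a smooth curve mapping to $S$, with a point above $x$, on which $\bigoplus\sG_a$ has the same monodromy group \cite[Theorem~2.15, Proposition~2.17]{Dr}. So we may assume that $S$ is a curve.

By \cite{Ab}, $\sG_a$ has a companion $M_a$, which is an irreducible overconvergent $F$-isocrystal with the same Frobenius eigenvalues. The $M_a$ are pairwise non-isomorphic. Shrink $S$ so that their Newton polygons are constant, and let $\mu$ be the least slope that occurs. Newton polygons rise under specialization, so $\mu<1$.

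On a curve, the subobject of minimal slope of an irreducible overconvergent $F$-isocrystal with constant Newton polygon is irreducible, and it determines the isocrystal up to isomorphism \cite{Ts}, \cite[Corollaries~5.3.1, 5.3.2]{DA}. So, after a common constant twist, the non-zero slope $\mu$ parts of the $M_a$ correspond to pairwise non-isomorphic irreducible $p$-adic representations $\rho_a$ of $\pi_1(S)$. As $\mu<1$, the hypothesis gives $\sum n_a\Tr\rho_a(F_y)=0$ for all closed points $y$. By Chebotarev's theorem, this contradicts the linear independence of characters.
\end{proof}

\begin{claim}\label{boundary}
The pull-back of a divisible lisse sheaf $\sG$ under a $k$-morphism $\Spec K\to S$ is divisible.
\end{claim}
\begin{proof}
We may replace $K$ by finite extensions, and hence $S$ by alterations. So we may assume that a lattice of $\sG$ is constant modulo $2\ell$. By \cite[Theorem~4.1]{dJ1}, we may also assume that $S$ is the complement of a strict normal crossings divisor in a smooth projective variety $\bar S$. The morphism extends to $\Spec R\to\bar S$, and we may assume that the image $x$ of the closed point is $k$-rational.

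The Galois group of $K$ acts through the local monodromy group at $x$. As the monodromy is pro-$\ell$, this action factors through an extension of ${\rm Gal}(\bar k/k)$ by $T=\Z_\ell(1)^r$. The action of $T$ is quasi-unipotent and trivial modulo $2\ell$, hence unipotent. Consider its socle filtration. The first step is the stalk at $x$ of the direct image of $\sG$ on $\bar S$, which is divisible. The further graded pieces satisfy ${\rm gr}_{a+1}\subset{\rm Hom}(T,{\rm gr}_a)={\rm gr}_a(-1)^r$. So they are divisible too.
\end{proof}

We spread $X$ out to a flat projective morphism $f:\mathfrak X\to S$, where $S$ is the spectrum of a smooth $k$-subalgebra of $K$. After shrinking $S$, the sheaves $R^if_*\Ql$ are lisse, and the fibres are geometrically connected and satisfy (b). A closed fibre then has $H^i(\mathfrak X_x,W\sO)=0$ for $i\ge1$. By \cite[Corollary~1.3]{BBE}, the part of slope $<1$ of its zeta function is computed by Witt vector cohomology, so it equals $(1-T)^{-1}$.

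Write $\sum_{i\ge1}(-1)^i[R^if_*\bar\Q_\ell]=\sum n_a[\sG_a]$, with distinct irreducible $\sG_a$ and $n_a\ne0$. The $\sG_a$ are integral, and we have just checked the hypothesis of Claim~\ref{nocancel}. By the two claims, each $\sG_a|_{\Spec K}$ is divisible. Hence $\Lambda_n=\sum n_a\lambda_n(\sG_a|_{\Spec K})$ lies in $q^n\bar\Z$. This proves \eqref{goal}, and Theorem~\ref{thm1}.\qed

\section{Alterations}

Let $\sX$ be an integral model. A \emph{Galois alteration} of $\sX$ is a surjection $h:\sZ\to\sX$ from an integral projective $R$-scheme, together with a finite group $G$ of $\sX$-automorphisms of $\sZ$ such that $K(\sZ)^G$ is finite and purely inseparable over $K(\sX)$.

We need an alteration whose exceptional locus lies in the boundary. The proof is de Jong's induction, keeping track of this property; compare \cite{ADK} in characteristic $0$.

\begin{claim}\label{alter}
Let $U\subset X$ be a dense open subset and $L$ a finite extension of $K(\sX)$. There are a Galois alteration $h:\sZ\to\sX$ with $L\subset K(\sZ)$, and a $G$-stable open subset $\sZ^\circ\subset h^{-1}(U)$, such that $(\sZ,\sZ^\circ)$ is log regular and $h|_{\sZ^\circ}$ is quasi-finite.
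\end{claim}
\begin{proof}
We may assume that $L$ is normal over $K(\sX)$, with automorphism group $G_0$. We argue by induction on $d=\dim X$. If $d=0$, take the normalization of $\sX$ in $L$ and its generic point.

Let $d\ge1$. Replacing $\sX$ by the closure of a graph and shrinking $U$, we may assume that there is a dominant morphism $\sX\to\P^{d-1}_R$. Let $\sX'$ be the normalization of $\sX$ in $L$, and let $\sX'\to S\to\P^{d-1}_R$ be the Stein factorization. The morphism $\sX'\to S$ is $G_0$-equivariant, and its generic fibre is a geometrically irreducible curve.

By \cite[Theorems~2.4 and~5.9]{dJ2}, there are compatible projective alterations $S_1\to S$ and $\sC\to\sX'$, equivariant for a surjection of finite groups $G_1\to G_0$, with the following properties.
\begin{itemize}
\item[(i)] $K(\sC)^{G_1}$ is purely inseparable over $L^{G_0}$.
\item[(ii)] $\sC\to S_1$ is a semistable curve, smooth over a dense open subset $U_1$.
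\item[(iii)] There is a $G_1$-stable union $D$ of disjoint sections through the smooth locus such that $\sC|_{U_1}\setminus D$ maps into $U$.
\end{itemize}
The morphism $\sC\to\sX'\times_SS_1$ is finite over the generic point of $S_1$, and $S_1\to S$ is generically finite. So we may shrink $U_1$ until it is $G_1$-stable, lies in the generic fibre, and $\sC|_{U_1}\to\sX$ is quasi-finite.

Apply the induction hypothesis to $S_1/G_1$, the image of $U_1$ and the field $K(S_1)$. We get a log regular pair $(S_2,S_2^\circ)$ with a group $\Gamma$. As $S_2$ is normal, it maps to $S_1$. Put $\sZ=\sC\times_{S_1}S_2$, and let $\sZ^\circ$ be the complement of $D$ in the part above $S_2^\circ$. This pair is log regular \cite[Expos\'e~VI, 1.9]{ILO}, and $\sZ^\circ\to\sX$ is quasi-finite.

The group $G$ of pairs in $G_1\times\Gamma$ which agree on $K(S_1)$ acts on $(\sZ,\sZ^\circ)$. It surjects onto $G_1$, with kernel ${\rm Aut}(K(S_2)/K(S_1))$. The fixed field of this kernel in $K(\sZ)$ is purely inseparable over $K(\sC)$. By (i), $K(\sZ)^G$ is purely inseparable over $K(\sX)$. We replace $G$ by its image in ${\rm Aut}(\sZ)$.
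\end{proof}

For the next two claims, $\sP=\P^d_R$ with $d\ge1$.

\begin{claim}\label{ideal}
In Claim~\ref{alter}, let $\sX=\sP$ and let $U$ be the complement of a hypersurface $\Sigma_0\subset P$. Then there is a $G$-stable $h$-ample invertible ideal $\fa\subset\sO_\sZ$ whose zero locus contains $h^{-1}(\Sigma_0)$ and does not meet $\sZ^\circ$.
\end{claim}
\begin{proof}
Let $H$ be a $G$-invariant ample Cartier divisor on $\sZ$, and let $n=\deg h$. As $\sP$ is regular, $A=h^*h_*H-nH$ is a Cartier divisor, and $-A$ is $h$-ample. The prime divisors of $\sZ$ above a given prime divisor of $\sP$ are conjugate under $G$. So $A$ is supported on divisors contracted by $h$, and these do not meet $\sZ^\circ$.

For large $r$, the sheaf $\sO(-rA)$ is generated by its sections over the preimages of affine open subsets of $\sP$. Such a section is a function with poles only along contracted divisors. It is therefore regular on the normalization of $\sP$ in $K(\sZ)$, and hence on $\sZ$. Thus $A$ is effective. Take $\fa=\sO(-A-h^*\bar\Sigma_0)$, where $\bar\Sigma_0$ is the closure of $\Sigma_0$.
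\end{proof}

\begin{claim}\label{descent}
Let $h:\sZ\to\sP$ be any Galois alteration, and $\fa\subset\sO_\sZ$ a $G$-stable $h$-ample invertible ideal. There are an integer $c\ge1$ and a coherent ideal $\sI\subset\sO_\sP$ such that $\sI\sO_\sZ=\fa^c$ and $\sZ\to\Bl_\sI\sP$ is finite.
\end{claim}
\begin{proof}
Let $z\in\sZ$ lie above an affine open subset $\sU\subset\sP$. By ampleness, some power of $\fa$ has a section $x$ over $h^{-1}(\sU)$ which generates it along the orbit $Gz$. The norm of $x$ to $K(\sP)$ lies in $\sO(\sU)$, because $\sP$ is normal. It is a power of $\prod_{g\in G}g(x)$, so it generates a power of $\fa$ at $z$.

By quasi-compactness, $\sI=\sO_\sP\cap h_*\fa^c$ generates $\fa^c$ for a suitable $c$. The proper morphism $\sZ\to\Bl_\sI\sP$ pulls $\sO(1)$ back to the $h$-ample sheaf $\fa^c$. So it is finite.
\end{proof}

\section{Tubular neighbourhoods}

We now study the effect of blowing up an ideal $(f,\pi^N)$ for large $N$. Let $\sW$ be an $R$-scheme, $v:V\to W$ a projective morphism, and $f$ a regular function on $V$. Let $E$ be the zero locus of $f$, and $u:V\setminus E\to V$ the inclusion. We map $V$ to $\sW\times\P^1$ by $(v,f/\pi^N)$, and we write
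\[
\psi_N(-)=\psi(\sW\times\P^1,-).
\]
We denote by $s$ the coordinate on $\P^1$ and by $\pr$ the projection to $\sW$. Since $E$ maps to $s=0$, the complexes $\psi_N(V)$ and $\psi_N(V\setminus E)$ agree along $s\ne0$. This gives a restriction morphism
\begin{equation}\label{infty}
\psi(\sW,V\setminus E)=R\pr_*\psi_N(V\setminus E)\longrightarrow\psi_N(V)|_{s=\infty}.
\end{equation}

For a $k$-scheme $B$, call a complex on $B\times\Gm$ \emph{almost constant} if it lies in the thick subcategory generated by the divisible complexes and the pull-backs of integral complexes on $B$. This property is preserved by pull-back and by direct image with compact supports in the variable $B$. It is also preserved by pull-back under the power maps $[m]$ of $\Gm$.

\begin{claim}\label{tube}
There is an integer $m$ prime to $p$ such that the following hold for all large $N$.
\begin{itemize}
\item[(i)] $\psi_N(u_!\Ql)|_{s=0}$ is divisible. Hence $\psi_N(V)|_{s=0}\sim\psi(\sW,E)$.
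\item[(ii)] The morphism \eqref{infty} is an equivalence.
\item[(iii)] $[m]^*(\psi_N(V)|_{\sW_k\times\Gm})$ is almost constant.
\end{itemize}
\end{claim}
\begin{proof}
We first reduce to the log regular case. The assertions make sense for any $\sF\in D^b_c(V,\Ql)$ in place of $\Ql$. They say that
\[
\psi_N(u_!u^*\sF)|_{s=0}\quad\text{and}\quad R\pr_!\big(\psi_N(Ru_*u^*\sF)|_{s\ne\infty}\big)
\]
are divisible, and that $[m]^*\psi_N(\sF)$ is almost constant. The $\sF$ satisfying them for some $m$ and all large $N$ form a thick subcategory. For $g:V'\to V$ projective, they hold for $Rg_*\Ql$ if and only if the claim holds for $(V',g^*f)$.

We argue by induction on $\dim V$, and we may assume that $V$ is reduced. Extend each irreducible component of $V$ to an integral scheme projective over $\sW$. Apply Claim~\ref{alter} to a projective closure of that scheme, and restrict the result. We get log regular pairs $(\sZ_a,\sZ_a^\circ)$, projective over $\sW$, with groups $G_a$, such that $f$ is either zero on $Z_a$ or invertible on $\sZ_a^\circ$. The morphism $g:\coprod Z_a/G_a\to V$ is a universal homeomorphism outside a nowhere dense closed subset $\Sigma$. So there is a triangle
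\[
\Ql\to Rg_*\Ql\oplus\Q_{\ell,\Sigma}\to Rg_*\Q_{\ell,g^{-1}\Sigma}\to .
\]
The induction hypothesis applies to $\Sigma$ and $g^{-1}\Sigma$. The constant sheaf on $Z_a/G_a$ is a summand of the direct image of the one on $Z_a$. So it suffices to treat $V=Z_a$, and by \eqref{pbc} we may take $\sW=\sZ_a$. We drop the index. The case $f=0$ is trivial, so we assume that $f$ is invertible on $\sZ^\circ$.

Let $\sZ_N$ be the log blow-up of $\sZ$ along the fractional ideal $(f,\pi^N)$. It is log regular, its generic fibre is $Z$, and $f/\pi^N$ defines a finite morphism $\nu:\sZ_N\to\sZ\times\P^1$. By Claim~\ref{purity}, the natural map $\nu_*\Ql\to\psi_N(Z)$ is an equivalence on the special fibre.

We compute $\nu$ above a geometric point $z$ of $\sZ_k$. Let $\sigma$ be the cone dual to $\bar M_z$. Its rays correspond to the local branches of the boundary, and $\sZ_N$ is given by cutting $\sigma$ along the linear form $\lambda$ defined by $f/\pi^N$. On the primitive generator of a ray, $\lambda$ is the order of $f/\pi^N$ along the branch. For $N$ large, independently of $z$, this order is negative on all vertical branches, and there is at least one such branch. On a horizontal branch it is the order of $f$, which is $\ge0$. Let $\bar E$ be the closure of $E$ in $\sZ$. There are two cases.
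\begin{itemize}
\item If $z\notin\bar E$, then $\lambda\le0$ on $\sigma$. The fibre of $\sZ_N$ above $z$ is one point, at which $s=\infty$.
\item If $z\in\bar E$, then $\lambda$ takes both signs. The reduced fibre is a toric $\P^1$, on which $s=cx^e$ for a coordinate $x$ and a constant $c\ne0$. Here $e$ is the largest integer dividing $\lambda$ in $\bar M_z^{\rm gp}$. It divides the order of $f$ along any component of $\bar E$ through $z$.
\end{itemize}
Thus $\nu_*\Ql$ is the constant sheaf of $\sZ_k$ along $s=\infty$, and the constant sheaf of $\bar E_k$ along $s=0$.

The first fact shows that the composite of \eqref{infty} with $\Ql\to\psi(\sZ,Z\setminus E)$ is an equivalence. Together with Claim~\ref{purity}, this gives (ii).

By the second fact, (i) amounts to saying that $\Ql\to\psi(\sZ,E)$ is an equivalence on $\bar E_k$. \'Etale locally at $z$, $\bar E$ is a union of boundary divisors whose rays lie in the face $\pi=0$ of $\sigma$. Any intersection of these divisors is the closed stratum of a face of that face. It is thus log regular, with interior in the generic fibre, and it contains $z$. Claim~\ref{purity} for these strata and the Mayer--Vietoris resolution for closed coverings give (i).

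For (iii), let $m$ be the prime-to-$p$ part of the product of the orders of $f$ along the components of $E$. Then the sheaf $\sG=[m]^*\nu_*\Ql$ on $\sZ_k\times\Gm$ is constant on every geometric fibre of $\pr$. By generic base change, $\sZ_k$ has a stratification such that $\sG$ is the pull-back of $\pr_*\sG$ above each stratum. Its Frobenius eigenvalues are roots of unity. So $\sG$ is almost constant.
\end{proof}

Now let $V=W$. Assume that $(W,W^\circ)$ is log regular and that $f$ is invertible on $W^\circ$; we make no assumption on $\sW$ along its special fibre. For $m$ prime to $p$, let $W_m$ be the normalization of $W$ in the \'etale covering $t^m=f$ of $W\setminus E$. It is log regular. Let $E_m\subset W_m$ be the reduced preimage of $E$. Fix an integer $m_0$ prime to $p$ and divisible by the prime-to-$p$ parts of the orders of $f$ along the components of $E$.

\begin{claim}\label{collar}
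Assume that $\sW$ is adapted to $E_{m_0}$. Then there is an integer $m$ such that, for all large multiples $N$ of $m$, the scheme $\sW\times\P^1$ is adapted to $W$ along $s\neq\infty$.
\end{claim}
\begin{proof}
The constant sheaf on $E$ is a summand of the direct image of the one on $E_{m_0}$. So $\sW$ is adapted to $E$, and Claim~\ref{tube}(i) settles the locus $s=0$.

Let $m$ be the product of $m_0$ and the integer of Claim~\ref{tube}. Above a geometric point $z$ of $E$, the scheme $W_m$ has $\gcd(m,e_z)$ points, where $e_z$ is the largest integer dividing the class of $f$ in $\bar M^{\rm gp}_z$. The prime-to-$p$ part of $e_z$ divides $m_0$. Hence $E_m\to E_{m_0}$ is a universal homeomorphism, and $\sW$ is adapted to $E_m$.

Let $N$ be a large multiple of $m$. Map $W_m$ to $\sW\times\P^1$ by means of $t/\pi^{N/m}$. Fix a closed point $w\in\sW_k$, and let $\sM$ be the restriction of $\psi(\sW\times\P^1,W_m)$ to $w\times\P^1$. Since $[m]$ is \'etale on $\Gm$, we have $\sM=[m]^*\psi_N(W)$ on $w\times\Gm$. So $\sM|_{\Gm}$ is almost constant. We must show that the stalk $\sM_x$ at a closed point $x\in\Gm$ has divisible cohomology in positive degrees. We may extend $\kappa(w)$ so that $x$ is rational. Below, cohomology is taken over $\bar k$.

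Apply Claims~\ref{purity} and~\ref{tube}(ii) to $(W_m,t)$. They show that both arrows in
\[
R\Gamma(\P^1,\sM)=\psi(\sW,W_m)_w\to\psi(\sW,W_m\setminus E_m)_w\to\sM_\infty
\]
are equivalences. So $R\Gamma_c(\A^1,\sM)$ is divisible. With Claim~\ref{tube}(i), this gives
\begin{equation}\label{zero}
R\Gamma_c(\Gm,\sM)[1]\sim\sM_0\sim\psi(\sW,E_m)_w.
\end{equation}

On the other hand, for any complex $\sG$ on $\Gm$ there are natural morphisms
\[
\sG_x\longleftarrow R\Gamma(\Gm,\sG)\longrightarrow R\Gamma_c(\Gm,\sG)[1].
\]
The second is the cup product with a generator of $H^1_c(\Gm,\Ql)=\Ql$. If $\sG$ is divisible, so are all three terms. If $\sG$ is the pull-back of an integral complex $C$, then the first morphism has fibre $C(-1)[-1]$ and the second is an isomorphism. So both are equivalences for every almost constant $\sG$. By \eqref{zero} we get $\sM_x\sim\psi(\sW,E_m)_w$, whose cohomology is divisible in positive degrees.
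\end{proof}

\section{Construction of the blow-up}

In this section we prove Theorem~\ref{thm2}. The induction requires the following more general statement. Recall that a composite of admissible blow-ups is an admissible blow-up \cite[5.1.4]{RG}.

\begin{claim}\label{main}
Let $\sX$ be a model of a projective $K$-scheme $X$, and let $V\to X$ be a finite morphism. Then $\sX$ has an admissible blow-up which is adapted to $V$.
\end{claim}
\begin{proof}
We argue by induction on $d=\dim X$, and we may assume that $V$ is reduced. There is a finite morphism $\sX\to\sP=\P^d_R$. Indeed, a high power of an ample line bundle has $d+1$ sections without common zero on $\sX_k$, and these lift to $\sX$. The blow-up of $\sX$ along a vertical ideal coming from $\sP$ is finite over the blow-up of $\sP$. By \eqref{finite}, we may therefore assume that $\sX=\sP$. For $d=0$, apply Claim~\ref{purity} to the normalization of $\Spec R$ in $V$.

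Let $d\ge1$. The induction hypothesis gives the claim for any model and any finite morphism whose image has dimension $<d$. To see this, apply it to the closure of the image, lift the vertical ideal, and use \eqref{finite}.

\smallskip\noindent\emph{Step 1: the alteration.}
Choose a hypersurface $\Sigma_0\subset P$ outside which $V$ is normal and has only components of dimension $d$. Apply Claim~\ref{alter} to $P\setminus\Sigma_0$ and to a field containing the function fields of these components. We get $h:\sZ\to\sP$, $G$ and $\sZ^\circ$. Let $\fa$ be the ideal of Claim~\ref{ideal}, and let $E\subset Z$ be the generic fibre of its zero locus.

By Claim~\ref{descent}, $E=h^{-1}(\Sigma)$ for a proper closed subset $\Sigma\supset\Sigma_0$ of $P$, and $h$ is finite over $U=P\setminus\Sigma$. Each component of $V_U$ is normal, and is a quotient of $Z\setminus E$ by a subgroup of $G$ up to universal homeomorphism. Hence
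\begin{equation}\label{summand}
(V_U\to U)_*\Ql\ \text{ is a direct summand of }\ (h_*\Ql)^{\oplus r}|_U\ \text{ for some }r.
\end{equation}

\smallskip\noindent\emph{Step 2: the models given by induction.}
Let $m$ be the prime-to-$p$ part of the product of the orders of $\fa$ along the components of $E$. Cover $\sZ$ by finitely many open subsets $\sU_\alpha$ on which $\fa=(f_\alpha)$. The scheme $E_m$ attached to $(U_\alpha,f_\alpha)$ is finite over $E\cap U_\alpha$. By Zariski's main theorem it extends to a finite $E$-scheme. Let $\tilde E$ be the disjoint union of these extensions.

By induction, there is a vertical ideal $\sJ_0$ on $\sP$ whose blow-up $\sP_0$ is adapted to $V_\Sigma$. Again by induction, the blow-up of $\sZ/G$ along $\sJ_0$ has an admissible blow-up adapted to $\tilde E$. Pulling back to $\sZ$ and using \eqref{finite}, we get a $G$-stable vertical ideal $\sJ\subset\sO_\sZ$ such that
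\[
\sZ_1=\Bl_\sJ\sZ\ \text{ maps to $\sP_0$ and is adapted to $\tilde E$.}
\]
We replace $\sJ$ and $\sJ_0$ by their $m$-th powers, which does not change the blow-ups. Then $\sZ_1$ is covered by finitely many open subsets $\sW$, each lying above some $\sU_\alpha$, on which $\sJ=(\gamma^m)$ and $\sJ_0=(\gamma_0^m)$. We call them charts. The functions $\gamma$ and $\gamma_0$ are units on $W$.

We shall apply Claim~\ref{collar}, with $m_0=m$, to functions on $W$ of the form
\begin{equation}\label{shape}
f_\alpha^{\,b}\,\delta^m,\qquad b\text{ a power of }p,\quad\delta\in\sO(W)^\times.
\end{equation}
The orders of such a function have the same prime-to-$p$ parts as those of $f_\alpha$. Since $b$ is prime to $m$, it also defines the same covering $W_m$ as $f_\alpha$. So the hypothesis of Claim~\ref{collar} holds on every model of $W$ which is adapted to $\tilde E|_W$.

\smallskip\noindent\emph{Step 3: refining the alteration near $E$.}
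Let $N$ be a large and sufficiently divisible multiple of $m$. Put
\[
\sZ_2=\Bl_{\fa+\pi^N\sJ}\sZ,\qquad \sT=\Bl_{\fa+\pi^N\sJ}\sZ_1.
\]
We show that $\sZ_2$ is adapted to $Z$.

The natural morphism $\tau:\sT\to\sZ_2$ is the blow-up of $\sJ$. Above a chart $\sW$, the scheme $\sT$ is closed in $\sW\times\P^1$, with $s=f_\alpha\gamma^{-m}/\pi^N$. Let $\sZ_2^-\subset\sZ_2$ be the open subset on which $\pi^N\sJ$ generates the exceptional ideal. There $\sJ$ is invertible, so $\tau$ identifies $\sZ_2^-$ with the locus $s\ne\infty$ of $\sT$. By Claim~\ref{collar}, $\sZ_2$ is adapted to $Z$ along $\sZ_2^-$.

The complement $C$ of $\sZ_2^-$ is cut out by $\pi^N\sJ/f_\alpha$ in $\Spec\sO_{\sU_\alpha}[\pi^N\sJ/f_\alpha]$. So $C\to\sZ_k$ is a closed immersion. Its preimage in $\sT$ is the locus $s=\infty$, which embeds in $\sZ_1$. By Claim~\ref{tube}(ii), the restriction morphism
\[
\psi(\sZ_1,Z\setminus E)\to\psi(\sT,Z)|_{s=\infty}
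\]
is an equivalence. Pushing it forward to $\sZ$ and using \eqref{pbc}, we get
\[
\psi(\sZ_2,Z)|_C\sim\psi(\sZ,Z\setminus E)\sim\Ql,
\]
where the last equivalence is Claim~\ref{purity}. So $\sZ_2$ is adapted to $Z$ everywhere.

The closure $\bar E$ of $E$ in $\sZ_2$ lies in the locus $s=0$ of $\sZ_2^-$, which embeds in $\sZ_1$. By \eqref{finite}, $\sZ_2$ is also adapted to $\tilde E$.

\smallskip\noindent\emph{Step 4: descent to $\sP$.}
Let $b$ be a large power of $p$. The invertible ideal $\fa'=\fa^b(\fa+\pi^N\sJ)\sO_{\sZ_2}$ is $G$-stable and ample over $\sP$. By Claim~\ref{descent}, there are $c\ge1$ and $\sI\subset\sO_\sP$ such that $\sI\sO_{\sZ_2}=\fa'^{\,c}$ and $\sZ_2\to\Bl_\sI\sP$ is finite. The zero locus of $\sI$ in $P$ is $\Sigma$. For $N'$ large and sufficiently divisible, put $\fb=\pi^{N'}\sJ_0$ and
\[
\sZ_3=\Bl_{\fa'+\fb}\sZ_2,\qquad\sY=\Bl_{\sI+\fb^c}\sP.
\]
Thus $\sY$ is an admissible blow-up of $\sP$. We show that it is adapted to $V$.

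On $\sZ_3$ the ideal $\fa'+\fb$ is locally generated by an element of $\fa'$ or of $\fb$. So $\sI+\fb^c$ generates its $c$-th power, and we get a proper morphism $\theta:\sZ_3\to\sY$. Let $\sY^+\subset\sY$ be the open subset on which $\sI$ generates the exceptional ideal. Its generic fibre is $U$. Its preimage $\sZ_3^+$ is the open subset on which $\fa'$ generates $\fa'+\fb$. This is affine over $\sZ_2$, hence over $\Bl_\sI\sP$. As $\sY^+$ maps to $\Bl_\sI\sP$, the proper morphism $\sZ_3^+\to\sY^+$ is affine. So it is finite.

We describe $\sZ_3$. On $\sZ_2\setminus\bar E$, the ideal $\fa'$ is vertical, so it contains $\fb$ for large $N'$. Above this open subset we have $\sZ_3=\sZ_3^+=\sZ_2$. Next, let $\sW'\subset\sZ_2^-$ be the preimage of a chart $\sW$; these open subsets cover $\bar E$. On $\sW'$ we have $\fa'=(f_\alpha^b\pi^N\gamma^m)$. So above $\sW'$ the scheme $\sZ_3$ is closed in $\sW'\times\P^1$, with coordinate
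\[
s'=f'/\pi^{N'},\qquad f'=f_\alpha^{\,b}\,\big(\pi^{N/m}\gamma/\gamma_0\big)^m,
\]
and $\sZ_3^+$ is the locus $s'\ne0$. The function $f'$ has the form \eqref{shape}, and $\sW'$ is adapted to $\tilde E$. By Claim~\ref{collar}, $\sZ_3$ is adapted to $Z$ along $s'\ne\infty$. Along $s'=\infty$, Claims~\ref{tube}(ii) and~\ref{purity} give
\[
\psi(\sZ_3,Z)|_{s'=\infty}\sim\psi(\sW',W\setminus E)\sim\psi(\sW',W).
\]
By Step~3, it follows that $\sZ_3$ is adapted to $Z$ everywhere. Since $\theta$ is finite above $\sY^+$, \eqref{summand} shows that $\sY$ is adapted to $V$ along $\sY^+$.

It remains to treat $\sY^0=\sY_k\setminus\sY^+$. Its preimage in $\sZ_3$ is the special fibre of the locus $s'=0$. Write $u_!$ for extension by zero from the part above $U$. By Claim~\ref{tube}(i), $\psi(\sZ_3,u_!\Ql)$ is divisible on $\theta^{-1}(\sY^0)$. So $\psi(\sY,u_!h_*\Ql)$ is divisible on $\sY^0$, by \eqref{pbc}. By \eqref{summand}, the same holds for $\psi(\sY,u_!\Q_{\ell,V_U})$. Hence
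\[
\psi(\sY,V)|_{\sY^0}\sim\psi(\sY,V_\Sigma)|_{\sY^0}.
\]
Finally, $\sI$ vanishes on the reduced closure $\bar\Sigma$ of $\Sigma$ in $\sP$. So the closure of $\Sigma$ in $\sY$ is $\Bl_{\fb^c}\bar\Sigma=\Bl_{\sJ_0}\bar\Sigma$, which is also its closure in $\sP_0$. By \eqref{finite} and the choice of $\sP_0$, the model $\sY$ is adapted to $V_\Sigma$. So it is adapted to $V$ along $\sY^0$ as well.
\end{proof}

We can now prove Theorem~\ref{thm2}. Vertical ideals lift from $\sX_{\rm red}$ to $\sX$, so we may assume that $X$ is reduced. Claim~\ref{main} with $V=X$ gives an admissible blow-up $\sY_1$ adapted to $X$. Let $\nu:\sY\to\sY_1$ be the integral closure of $\sY_1$ in $X$. It is finite, and it is the blow-up of the vertical ideal $\pi^r\nu_*\sO_\sY$ for large $r$. By \eqref{finite}, $\sY$ is still adapted to $X$. It is normal if $X$ is. Integral closure commutes with \'etale base change, so $j_*\Ql=\Ql$. This is the first assertion, which says that $\Ql\to\psi(\sY,X)$ is an equivalence.

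Let $X^u$ be the base change of $X$ to the maximal unramified extension of $K$. By proper base change and the integrality theorem, $H^i(\bar B)\to H^i(X^u)$ has divisible kernel and cokernel. In the exact sequence
\[
0\to H^{i-1}(\bar X)_I(-1)\to H^i(X^u)\to H^i(\bar X)^I\to0,
\]
the first term is divisible. This proves the assertion on the specialization maps. The trace formula on $B$ then gives \eqref{count}.\qed

\section{Complements}

\begin{rmk}\label{converse}
Condition (a) holds if and only if every model of $X$ has an admissible blow-up whose special fibre has divisible cohomology in all positive degrees.
\end{rmk}
\begin{proof}
One direction is contained in Theorem~\ref{thm2}. For the other, let $\sY$ be as in that theorem, and let $\sY'\to\sY$ be an admissible blow-up whose special fibre $B'$ has the stated property. The map $H^i(\bar B)\to H^i(\bar X)^I$ factors through $H^i(\bar B')$. So its image is divisible for $i\ge1$. Its cokernel is divisible too, which gives (a).
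\end{proof}

\begin{rmk}
Under (b), the scheme $X$ has a point over every maximal totally ramified extension $L$ of $K$. Kartas \cite{Kar} proved this for smooth separably rationally connected varieties, and we follow his argument.
\end{rmk}
\begin{proof}
The field $L$ is algebraically maximal, with divisible value group of rank one and residue field $k$. By the criterion in \cite[\S1.2]{Kar}, it suffices to find a $k$-point on every proper flat finitely presented model of $(X_L)_{\rm red}$ over the integers of $L$. Such a model descends to the integers of a finite subextension $K'$, whose residue field is $k$. By \cite{RG}, it is then dominated by $\sX'_{\rm red}$ for some projective model $\sX'$ of $X_{K'}$. Condition (b) holds for $X_{K'}$, so $\sX'(k)\neq\emptyset$ by Theorem~\ref{thm1}.
\end{proof}

\begin{rmk}
We do not prove that (b) implies (a) in general, since \eqref{goal} only concerns an alternating sum. It does if $X$ is smooth and $K$ has characteristic $p$. In that case the sheaves $R^if_*\Ql$ of Section~3 may be assumed pure of weight $i$, so none of their constituents cancel, and Claims~\ref{nocancel} and~\ref{boundary} apply to all of them.
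\end{rmk}

\end{document}
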